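# Kac–Schwarz operators and the fermionic two-point function: holonomy and Christoffel–Darboux formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Ji and Yang showed that a lifting operator $l$ of a KP tau-function gives an equation $(l_u^*-l_v)K=\Psi^*(u)\Psi(v)$ for its two-point function $K$, and they solved this equation model by model. We solve it in general and extend it, as an equivalence, to all Kac–Schwarz operators. We then prove that any two noncommuting Kac–Schwarz differential operators with rational coefficients make $K$ and all connected correlators D-finite. For first-order lifting operators with rational coefficients, we determine exactly when $K$ has Christoffel–Darboux form. In the nonresonant case we give a single closed formula for it. The criterion fails in order two. The results also hold for BKP.

## 1. Introduction

### 1.1 Setting

Put $H=\mathbb C((z^{-1}))$, $H_{\le k}=z^k\mathbb C[[z^{-1}]]$ and $H_-=H_{\le-1}$. Let $\langle f,g\rangle=\operatorname{Res}fg$ be the coefficient of $z^{-1}$ in $fg$.

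A KP tau-function with $\tau(0)\ne0$ corresponds to a subspace $W$ with $H=W\oplus H_-$. In terms of the affine coordinates $b_{ij}$ ($i,j\ge0$), the spaces $W$ and $W^\perp$ have the bases
$$\Psi_i=z^i+\sum_j b_{ij}z^{-j-1},\qquad \Psi_j^*=z^j-\sum_i b_{ij}z^{-i-1}.$$
The one-point functions are $\Psi=\Psi_0$ and $\Psi^*=\Psi_0^*$. The two-point function, written $\Psi(u,v)$ in [GJY], is
$$K(u,v)=\frac1{u-v}+\sum_{i,j}b_{ij}u^{-i-1}v^{-j-1}=\sum_{i\ge0}u^{-i-1}\Psi_i(v).$$
It lies in the field $\mathbb K=\mathbb C((v^{-1}))((u^{-1}))$.

A linear operator $a$ on $H$ has *degree* $\le d$ if $aH_{\le k}\subset H_{\le k+d}$ for all $k$. We then write $az^k=c(k)z^{k+d}+\text{lower terms}$. The adjoint $a^*$ also has degree $\le d$. We call $a$ a *Kac–Schwarz (KS) operator* if $aW\subset W$.

A *lifting operator* is a KS operator $l$ of degree $\le 1$ with $c(-1)=1$ and $c(k)\neq0$ for $k\ge0$. Then $W=\mathbb C[l]\Psi$. We call $l$ *nonresonant* if $c(k)\ne0$ for all $k\in\mathbb Z$. This holds whenever $l-z$ has degree $\le0$.

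Let $\mathcal D=\mathbb C(z)[\partial_z]$, and let $\mathcal A_W$ be the algebra of KS operators in $\mathcal D$. *Order* always means order in $\partial_z$.

An element of $\mathbb K$ has *finite rank* if it is a finite sum $\sum f_i(u)g_i(v)$ with $f_i,g_i\in H$. We say that $K$ has *Christoffel–Darboux (CD) form* if $(x(u)-x(v))K$ has finite rank for some nonconstant $x\in\mathbb C(z)$. A series is *D-finite* if its partial derivatives span a finite-dimensional space over the rational functions.

### 1.2 Known results

The main theorem of Guo, Ji and Yang [GJY] says that a lifting operator satisfies
$$(l_u^*-l_v)K(u,v)=\Psi^*(u)\Psi(v).\tag{1}$$
They also prove a BKP analogue. They remark, without proof, that (1) determines $K$ in general. They use these equations to derive CD formulas for the generalized Kontsevich model and the Brézin–Gross–Witten (BGW) model. The sequel [GJYZ] studies the former model further.

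Finite formulas for $K$ are known for other particular families, including polynomially weighted Hurwitz numbers [ACEH, §5.2] and Theta classes [BCGS, Prop. 4.4]. Chaudhuri and Do [CDo] proved recursions for one-point correlators in a class of problems with Schur function expansions.

Adler, Morozov, Shiota and van Moerbeke [AMSV] studied a first-order degree-one KS operator $l$ together with a second KS operator *assumed to be a function* $x$. They obtained $x\Psi=p(l)\Psi$ with $p$ a polynomial, and solved the cases $[l,x]=\text{const}$ and $[l,x]=\text{const}\cdot x$.

Alexandrov [Al] showed that every $W$ has a canonical noncommuting pair of KS operators, in general of infinite order. So some finiteness hypothesis is necessary in Theorems 2 and 3 below.

### 1.3 New results

**Theorem 1.** Let $a$ have degree $\le d$, and put
$$R_a(u,v)=\sum_{i,j\ge0,\ i+j<d}[z^i](az^{-j-1})\;\Psi_j^*(u)\Psi_i(v).$$

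1. The operator $a$ is KS if and only if $(a_u^*-a_v)K=R_a$.
2. Suppose that $a$ is KS, $d\ge1$, and $c(k)\ne0$ for $k\ge-d$. Then $a^*:H_-\to H_{\le d-1}$ is bijective. Moreover, $K$ is the only solution of this equation in $u^{-1}\mathbb C((v^{-1}))[[u^{-1}]]$, and $K=\sum_{n\ge0}(a_u^*)^{-n-1}a_v^nR_a$.

In particular, for every lifting operator, (1) determines $K$:
$$K(u,v)=\sum_{n\ge0}\big((l^*)^{-n-1}\Psi^*\big)(u)\,\big(l^n\Psi\big)(v).$$

Theorem 1 is elementary. Its first part is a kernel form of the classical Riccati action of $\mathfrak{gl}_\infty$ on affine coordinates; see [AMSV, Appendix] and [Ta]. The main results are the next three, which to my knowledge are new.

**Theorem 2 (holonomy).** Suppose that $\mathcal A_W$ is noncommutative. Then:

1. Every element of $W$ is annihilated by a nonzero element of $\mathcal A_W$. In particular, $\Psi$ satisfies a quantum curve of finite order.
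2. $K$ is D-finite.
3. Every connected correlator
$$\mathcal W_n=\sum_{k_1,\dots,k_n\ge1}\frac{\partial^n\log\tau}{\partial t_{k_1}\cdots\partial t_{k_n}}(0)\prod_i z_i^{-k_i-1}$$
is D-finite.

**Theorem 3 (closed formulas).** Let $l\in\mathcal A_W$ have order one.

1. If $\mathcal A_W\ne\mathbb C[l]$, then $K$ has CD form.
2. If $l$ is a lifting operator, the following are equivalent.
   - (a) $\mathcal A_W\neq\mathbb C[l]$.
   - (b) $K$ has CD form.
   - (c) There are a nonconstant $x\in\mathbb C(z)$, constants $\eta,\varepsilon$ of which exactly one is nonzero, and polynomials $p$ and $q\neq0$, such that
$$[l,x]=\eta x+\varepsilon,\qquad q(l)\,x\,\Psi=p(l)\Psi.$$
3. Suppose that $l$ is a nonresonant lifting operator and that (c) holds. Put $r=p/q$. Then
$$\boxed{\;K(u,v)=\frac1{x(u)-x(v)}\cdot\frac{r(l_u^*+\eta)-r(l_v)}{l_u^*+\eta-l_v}\;\Psi^*(u)\Psi(v).\;}\tag{2}$$
The numerator $(x(u)-x(v))K$ has rank exactly $\deg r$. It is obtained by applying a differential operator to $\Psi^*(u)\Psi(v)$.
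4. Fix such $l$ and $x$, and define $r_0\in\mathbb C((\lambda^{-1}))$ by $x\cdot1=r_0(l)\cdot1$. A rational function $r$ arises from some $W$ if and only if
$$r-r_0=O(\lambda^{-2})\quad(\text{case }\eta=0),\qquad r/r_0=1+O(\lambda^{-2})\quad(\text{case }\varepsilon=0).$$
That $W$ is unique.

So a second KS operator of *any* order forces one of the two commutation relations considered in [AMSV], with their polynomial replaced by a rational function. The formula of [GJY] for the generalized Kontsevich model with potential $V$ is the case $\eta=0$, $x=r=V'$ of (2).

**Theorem 4 (sharpness).** There is a $W$ with a nonresonant lifting operator of order two and with $\mathcal A_W$ noncommutative, for which $K$ does not have CD form.

Noncommutativity cannot be dropped from Theorem 2 either. For any $\Psi\in1+H_-$, D-finite or not, $W=\mathbb C[z]\Psi$ has the lifting operator $z$.

Section 7 treats BKP.

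## 2. Proof of Theorem 1

Let $T$ be a linear operator on $H$ that kills some $H_{\le k}$. Its *integral kernel* is $T(u,v)=\sum_nu^{-n-1}(Tz^n)(v)\in\mathbb K$. We have $(Tf)(v)=\operatorname{Res}_uf(u)T(u,v)$, so the integral kernel determines $T$. The operators $Ta$ and $aT$ have integral kernels $a_u^*T(u,v)$ and $a_vT(u,v)$. The operator $T$ has finite rank if and only if $T(u,v)$ does.

Let $\Pi$ be the projection onto $W$ along $H_-$. Its integral kernel is $K$. Hence $(a_u^*-a_v)K$ is the integral kernel of
$$[\Pi,a]=\Pi a(1-\Pi)-(1-\Pi)a\Pi.\tag{3}$$
Checking separately on $W$ and on $H_-$ gives
$$(1-\Pi)f=\sum_{j\ge0}\langle f,\Psi_j^*\rangle z^{-j-1}.$$
So $\Pi a(1-\Pi)$ has integral kernel $R_a$. The last term of (3) vanishes exactly when $aW\subset W$. This proves part 1.

For $n\ge0$ we have $a^*z^{-n-1}=c(n-d)z^{d-n-1}+\text{lower terms}$. So $a^*:H_-\to H_{\le d-1}$ is bijective, and its inverse $S$ lowers degrees by $d$. For $X\in u^{-1}\mathbb C((v^{-1}))[[u^{-1}]]$, the equation $(a_u^*-a_v)X=R_a$ is equivalent to
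$$(1-S_ua_v)X=S_uR_a.$$
Since $S_ua_v$ lowers the degree in $u$, the geometric series inverts $1-S_ua_v$. This proves part 2.

For a lifting operator, $R_l=c(-1)\Psi^*(u)\Psi(v)=\Psi^*(u)\Psi(v)$. ∎

## 3. Proof of Theorem 2

**Lemma 5.** A noncommutative subalgebra $A\subset\mathcal D$ contains two operators of the same positive order whose leading coefficients have nonconstant ratio.

*Proof.* Choose a noncommuting pair $a,b\in A$ that minimizes the positive integer
$$\gamma(a,b)=\operatorname{ord}a+\operatorname{ord}b-\operatorname{ord}[a,b].$$
If one of them, say $a$, has order zero, then $a$ is nonconstant and $b$ has positive order. Take $ab$ and $b$.

Otherwise let $m,n\ge1$ be the orders of $a,b$. We claim that $a^n$ and $b^m$ work. If not, then $e=a^n-\kappa b^m$ has order less than $mn$ for some constant $\kappa$. The commutator
$$[e,b]=\sum_{i=0}^{n-1}a^i[a,b]a^{n-1-i}$$
is nonzero of order $(n-1)m+\operatorname{ord}[a,b]$, because all its summands have the same leading term. Thus $\gamma(e,b)<\gamma(a,b)$, a contradiction. ∎

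Choose $a,b\in\mathcal A_W$ as in Lemma 5. Let $N$ be their order, $\alpha$ and $\beta$ their leading coefficients, and $d\geq0$ a bound for their degrees.

**Part 1.** The monomials $a^ib^j$ are linearly independent. Indeed, those with $i+j=s$ have order $sN$ and linearly independent leading coefficients $\alpha^i\beta^j$.

Let $w\in W\cap H_{\le m}$. The $\binom{s+2}2$ monomials with $i+j\le s$ map $w$ into $W\cap H_{\le m+sd}$, which has dimension $m+sd+1$. For large $s$, a nonzero combination of them therefore kills $w$.

The same argument applies to $a^*,b^*$ acting on $W^\perp$. So all $\Psi_i$ and $\Psi_j^*$ are D-finite.

**Part 2.** Let $\mathcal N$ be the $\mathbb C(u,v)$-span of all derivatives of the products $\Psi_j^*(u)\Psi_i(v)$ with $i+j<d$. It is finite-dimensional and stable under $\partial_u$ and $\partial_v$.

By Theorem 1, the two expressions
$$\alpha(u)(-\partial_u)^NK-\alpha(v)\partial_v^NK,\qquad \beta(u)(-\partial_u)^NK-\beta(v)\partial_v^NK$$
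lie in the span of $\mathcal N$ and the derivatives of $K$ of order less than $N$. Since $\alpha(u)\beta(v)\ne\beta(u)\alpha(v)$, so do $\partial_u^NK$ and $\partial_v^NK$.

Differentiating, every $\partial_u^i\partial_v^jK$ with $\max(i,j)\ge N$ is, modulo $\mathcal N$, a combination of derivatives of smaller total order. By induction, $\mathcal N$ and the $N^2$ derivatives with $i,j<N$ span all derivatives of $K$.

**Part 3.** Put $B=K-(u-v)^{-1}$. Zhou's formula [Zh, §5] gives $\mathcal W_1=\pm B(z,z)$ and, for $n\ge2$,
$$\mathcal W_n=\pm\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)})-\frac{\delta_{n,2}}{(z_1-z_2)^2}.$$
The signs depend on conventions and do not matter here. Rational functions are D-finite, and D-finiteness is preserved by sums, products, and identification of variables in power series [Li]. ∎

## 4. Algebras containing a first-order operator

The following algebraic statement is the main step in Theorem 3.

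**Proposition 6.** Let $l\in\mathcal D$ have order one, and let $A$ be an algebra with $\mathbb C[l]\subsetneq A\subset\mathcal D$. Then $ya=b$ for some nonconstant $y\in\mathbb C(z)$ and some nonzero $a,b\in A$.

*Proof.* We may assume that $A$ is generated by $l$ and one further element. The map $\delta=[l,\cdot\,]$ is a nonzero derivation of $\mathbb C(z)$, with constants $\mathbb C$. Write operators uniquely as $\sum p_jl^j$ with $p_j\in\mathbb C(z)$. In this proof, "coefficient" refers to this expansion. Note that $[l,\sum p_jl^j]=\sum\delta(p_j)l^j$.

**Step 1: the ring of leading coefficients.** Let $R$ consist of $0$ and the leading coefficients of the elements of $A$. Right multiplication by powers of $l$ equalizes orders, so $R$ is a $\delta$-stable $\mathbb C$-algebra. An element of $A\setminus\mathbb C[l]$ of least order has a nonconstant leading coefficient, so $R\neq\mathbb C$.

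By Lüroth's theorem, $F=\operatorname{Frac}R$ is the function field of a curve $X\cong\mathbb P^1$. We view $\delta$ as a rational vector field on $X$, with zero set $Z$.

All coefficients of elements of $A$ are regular outside one finite set, consisting of the poles of $\delta$ and of the coefficients of the second generator. So the set $T\subset X$ of poles of elements of $R$ is finite and nonempty. Choose $y\in R$ with a pole at every point of $T$.

The ring $O$ of functions regular on $X\setminus T$ is the integral closure of $\mathbb C[y]$ in $F$, hence a finite $\mathbb C[y]$-module. Also $\mathbb C(y)R$ is a field, hence equals $F$. Therefore
$$R\text{ is a finitely generated algebra, and }\dim O/R<\infty.\tag{4}$$

Every pole of $\delta$ lies in $T$. To see this, suppose that $\delta$ has a pole of order $e-1\ge1$ at $\xi\notin T$. Then $\delta$ lowers each nonzero valuation at $\xi$ by exactly $e$. By (4), $R$ contains an element whose valuation at $\xi$ is not divisible by $e$. Applying $\delta$ repeatedly gives an element of $R$ with a pole at $\xi$, a contradiction.

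**Step 2: a derivation.** Let $B\subset B'$ be $\delta$-stable subalgebras of $\mathbb C(z)$ with $R\subset B$, $A\subset B'[l]$ and $A\not\subset B[l]$. We claim that there is a nonzero derivation $\chi:R\to B'/B$ commuting with $\delta$.

Let $\gamma\ge1$ be the largest integer with the following property: for every $n$ and every $\sum_{j\le n}p_jl^j\in A$, all $p_j$ with $j>n-\gamma$ lie in $B$. Here $p_j=0$ for $j<0$. Define
$$\chi(p_n)=p_{n-\gamma}\bmod B.$$
This is well defined, because two operators with the same $p_n$ differ, after equalizing $n$, by an operator of order $\le n-1$. The map is linear, commutes with $\delta$, and is nonzero by maximality of $\gamma$.

In the product of $\sum_{i\le n}p_il^i$ and $\sum_{j\le m}q_jl^j$, the coefficient of $l^{n+m-\gamma}$ is
$$\sum_{(n-i)+(m-j)+k=\gamma}\binom ik\,p_i\,\delta^k(q_j)\equiv p_nq_{m-\gamma}+p_{n-\gamma}q_m\pmod B.$$
This is the Leibniz rule for $\chi$.

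**Step 3: all coefficients lie in $F$.** Suppose not, and apply Step 2 with $B=F$ and $B'=\mathbb C(z)$. The derivation $\chi$ extends to $F$. As $F$ is generated by one element, $\chi(p)=\delta(p)\,h$ for some $h\in\mathbb C(z)/F$. The relation $\chi\delta=\delta\chi$ gives $\delta h=0$ in $\mathbb C(z)/F$.

Represent $h$ by an element of trace zero over $F$. The trace commutes with $\delta$, so $\delta h$ is an element of $F$ of trace zero. Thus $\delta h=0$. So $h$ is a constant of trace zero, and $\chi=0$. This is a contradiction.

**Step 4: all coefficients are regular outside $T\cup Z$.** Suppose that some coefficient has a pole at $\xi\notin T\cup Z$. Apply Step 2 with $B=\mathcal O_{X,\xi}$ and $B'=F$. Since $R\subset B$ is finitely generated, the classes in $\chi(R)$ have bounded pole order. But $\delta$ preserves $\chi(R)$ and raises the pole order of each nonzero class by one. So $\chi=0$, again a contradiction.

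**Step 5: the case $T\subset Z$.** Then $\delta$ has no poles on $X$. In a suitable coordinate $x$ it equals $\partial_x$ or $\eta x\partial_x$. By Step 4, an element of $A\setminus\mathbb C[l]$ is a finite sum $\sum_mx^mq_m(l)$, with $m\ge0$ in the first case and $m\in\mathbb Z$ in the second.

In the first case, apply $\operatorname{ad}l$ repeatedly and subtract a polynomial in $l$. This gives $xq(l)\in A$ with $q\ne0$. In the second case, the terms $x^mq_m(l)$ are eigenvectors of $\operatorname{ad}l$ with distinct eigenvalues, so each lies in $A$. In both cases the proposition holds.

**Step 6: the case $T\not\subset Z$.** We use a dimension count, as in the standard proof that domains of polynomial growth are Ore domains.

For $\xi\in T\setminus Z$ put $e_\xi=1-\operatorname{ord}_\xi\delta\ge1$. Then $\delta$ raises the order of a pole at $\xi$ by exactly $e_\xi$. At points of $Z$ it does not raise pole orders. Put $\Delta=\sum e_\xi[\xi]$ and $\rho=\deg\Delta\ge1$.

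Fix a large integer $M$. By (4), for each $\xi\in T\setminus Z$ and $1\le i\le e_\xi$ there is $p_{\xi,i}\in R$ whose only pole is at $\xi$ and has order $Me_\xi+i$.

The functions $\delta^kp_{\xi,i}$ are linearly independent. Indeed, in a relation, take a term with $k$ maximal and then with $i$ maximal. At its point $\xi$, its pole order $(M+k)e_\xi+i$ exceeds that of every other term.

Lift these $\rho$ functions to operators $P_1,\dots,P_\rho\in A$ of a common order $N$. Put
$$V_n=\operatorname{span}\{(\operatorname{ad}l)^k(P_i)\,l^m:\ k+m\le n,\ 1\le i\le\rho\}\subset A.$$
Comparing leading terms gives $\dim V_n=\rho\binom{n+2}2$.

By Step 4 there is an effective divisor $\Delta_0$, independent of $n$, with the following property. Each element of $V_n+yV_n$ has order $\le n+N$, and its coefficient of $l^j$ is a function on $X$ with poles bounded by $(n+N-j)\Delta+\Delta_0$. Hence
$$\dim(V_n+yV_n)\le\sum_{j=0}^{n+N}\big(\rho(n+N-j)+\deg\Delta_0+1\big)=\tfrac12\rho n^2+O(n).$$
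On the other hand, $\dim V_n+\dim yV_n=\rho n^2+O(n)$. So $V_n\cap yV_n\ne0$ for large $n$. ∎

## 5. Proof of Theorem 3

### 5.1 Part 1

Every nonzero $a\in\mathcal D$ satisfies $az^k=c(k)z^{k+d}+\text{lower terms}$ for some $d$ and some nonzero polynomial $c$. So it has finite-dimensional null space and cokernel on $H$. It is therefore invertible in
$$\mathcal C=\operatorname{End}(H)/\{\text{operators of finite rank}\}.$$
Thus $\mathcal D\to\mathcal C$ extends to the skew field of fractions $\mathcal Q$ of $\mathcal D$.

Let $\mathcal E_W\subset\mathcal Q$ be the division ring of elements that commute with $\Pi$ in $\mathcal C$. By (3), for $a\in\mathcal D$,
$$a\in\mathcal E_W\iff(a_u^*-a_v)K\text{ has finite rank}\iff\dim\,(aW+W)/W<\infty.\tag{5}$$
In particular $\mathcal A_W\subset\mathcal E_W$. Also, $K$ has CD form if and only if the field $F_W=\mathcal E_W\cap\mathbb C(z)$ differs from $\mathbb C$.

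If $\mathcal A_W\ne\mathbb C[l]$, Proposition 6 gives a nonconstant $y=ba^{-1}\in F_W$. This proves part 1, and with it (a)⇒(b).

### 5.2 The implication (b)⇒(c)

The field $F=F_W\neq\mathbb C$ is stable under $\delta=[l,\cdot\,]$. By Lüroth's theorem it is the function field of a curve $X\cong\mathbb P^1$. For $y\in F^\times$, applying (5) to $y$ and $y^{-1}$ shows that $W\cap yW$ has finite codimension in both $W$ and $yW$.

**Claim.** The vector field $\delta$ has no poles on $X$.

*Proof.* First we show that $FW$ is finite-dimensional over $F$. Choose $y\in F$ with a pole at $z=\infty$. The space $W\cap y^{-1}W$ contains elements of every sufficiently large degree. By induction on the degree, $W\subset\mathbb C[y]\,(W\cap H_{\le n})$ for some $n$.

Choose $0\ne\psi\in W$ so that, with $W_1=\mathbb C[l]\psi$, the space $M=FW_1$ has the least possible dimension over $F$. The space $W_1$ has finite codimension in $W$, and $l$ makes $M$ a differential module over $(F,\delta)$.

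Suppose that $\delta$ has a pole, and let $t\in F$ be a local parameter there. Then $\delta=t^{-e}h(t)\,t\partial_t$ with $h(0)\ne0$ and $e\ge2$.

By the formal classification of differential modules [PS, Ch. 3], every nonzero differential module over $\mathbb C((t))$ acquires a one-dimensional quotient over some $L=\mathbb C((t^{1/m}))$. So there are $\omega\in L$ and a nonzero $F$-linear map $\sigma:M\to L$ with
$$\sigma(lw)=(\delta+\omega)\sigma(w).$$
The map $\sigma$ is injective on $W_1$. Otherwise it would kill $F\,\mathbb C[l]\psi'$ for some nonzero $\psi'\in W_1$, and this space equals $M$ by minimality.

Let $\Sigma$ be the set of $t$-adic valuations of the nonzero elements of $\sigma(W_1)$. It is infinite. Passing to a subspace of finite codimension removes only finitely many valuations. Since $W_1\cap tW_1$ has finite codimension in both $W_1$ and $tW_1$, it follows that
$$\Sigma\cap(\Sigma+1)\text{ is infinite.}\tag{6}$$

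Put $e'=\max(e,-\operatorname{val}\omega)\ge2$. Inspecting leading terms, there is a number $j_0$ such that $\delta+\omega$ lowers every valuation other than $j_0$ by exactly $e'$.

By (6), $\Sigma$ contains two numbers differing by $1$. At least one of them is not congruent to $j_0$ modulo $e'$. Applying $\delta+\omega$ repeatedly shows that $\Sigma$ is unbounded below.

Hence some $\sigma(l^n\psi)$ has valuation $j_1<j_0$. The valuations occurring in $\sigma(l^nW_1)$ are then exactly $j_1,\ j_1-e',\ j_1-2e',\dots$. Since $l^nW_1$ has finite codimension in $W_1$, the set $\Sigma$ differs from this progression by a finite set. This contradicts (6). ∎

So $\delta$ is a nonzero regular vector field on $\mathbb P^1$. Therefore $F$ has a generator $x$ with $\delta x=\varepsilon$ or $\delta x=\eta x$.

The space $xW+W$ is then stable under $l$, and it is finite-dimensional modulo $W$. So $q(l)x\Psi\in W=\mathbb C[l]\Psi$ for some nonzero polynomial $q$. This is (c).

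### 5.3 The implication (c)⇒(a)

Since $\eta\varepsilon=0$, every polynomial $g$ satisfies
$$x\,g(l)=g(l-\eta)\,x-\varepsilon\,g'(l).\tag{7}$$
Thus $q(l)x\,g(l)\Psi\in W$ for all $g$, so $q(l)x\in\mathcal A_W$. Its leading coefficient as a polynomial in $l$ is a nonzero multiple of $x$. So $q(l)x\notin\mathbb C[l]$.

### 5.4 Part 3

By nonresonance, $l$ and $l^*$ are invertible on $H$, with inverses of degree $\le-1$. So $g(l)$ and $g(l^*)$ are defined for all $g\in\mathbb C((\lambda^{-1}))$, and (7) remains valid.

The map $g\mapsto g(l)\Psi$ identifies $\mathbb C((\lambda^{-1}))$ with $H$ and preserves degrees. Under this identification:

- $\Pi$ becomes the polynomial part, $g\mapsto g_+=\operatorname{Res}_\mu\frac{g(\mu)}{\mu-\lambda}$.
- $x$ becomes $g\mapsto r(\lambda)g(\lambda-\eta)-\varepsilon g'(\lambda)$, by (7) and $x\Psi=r(l)\Psi$.
- $\langle\,\cdot\,,\Psi^*\rangle$ becomes $\operatorname{Res}_\lambda$. Indeed, it kills $W$ and $H_{\le-2}$, and $\langle l^{-1}\Psi,\Psi^*\rangle=1/c(-1)=1$.

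Translation and differentiation commute with taking the polynomial part. Writing $h(\lambda)=g(\lambda-\eta)$, we get
$$[\Pi,x]g=(rh)_+-r\,h_+=\operatorname{Res}_\mu\frac{r(\mu)-r(\lambda)}{\mu-\lambda}\,h(\mu)=\operatorname{Res}_\mu\frac{r(\mu+\eta)-r(\lambda)}{\mu+\eta-\lambda}\,g(\mu).$$

Take $p$ and $q$ coprime. The last difference quotient equals
$$\frac{\operatorname{Bez}(\mu+\eta,\lambda)}{q(\mu+\eta)\,q(\lambda)},\qquad\text{where}\quad \operatorname{Bez}(\mu,\lambda)=\frac{p(\mu)q(\lambda)-q(\mu)p(\lambda)}{\mu-\lambda}.$$
So it is a finite sum of products $\beta(\mu)\alpha(\lambda)$ of rational functions. This is how the operator in (2) is to be read.

The map $g\mapsto\operatorname{Res}(\beta g)\,\alpha$ has integral kernel $\beta(l_u^*)\alpha(l_v)\Psi^*(u)\Psi(v)$. The operator $[\Pi,x]$ has integral kernel $(x(u)-x(v))K$. This proves (2). The rank is $\max(\deg p,\deg q)=\deg r$, because the Bezoutian of coprime polynomials is nondegenerate.

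It remains to remove the inverses. For every $g$,
$$\langle g(l)\Psi,x\Psi^*\rangle=\operatorname{Res}\,r(\lambda)g(\lambda-\eta)=\operatorname{Res}\,r(\lambda+\eta)g(\lambda).$$
So $x\Psi^*=r(l^*+\eta)\Psi^*$. Choose polynomials $s_1,s_2$ with $s_1q+s_2p=1$. Then
$$q(l)^{-1}\Psi=\big(s_1(l)+s_2(l)x\big)\Psi.$$
The same identity holds with $l^*+\eta$ and $\Psi^*$ in place of $l$ and $\Psi$.

### 5.5 Part 4

The spaces $W$ with lifting operator $l$ are exactly the spaces $\mathbb C[l]\Psi$ with $\Psi\in1+H_-$. Each such $\Psi$ is uniquely $\varphi(l)\cdot1$ with $\varphi\in1+\lambda^{-1}\mathbb C[[\lambda^{-1}]]$. By (7), $x\Psi=r(l)\Psi$ holds exactly for the series
$$r=r_0\,\frac{\varphi(\lambda-\eta)}{\varphi(\lambda)}-\varepsilon\,\frac{\varphi'(\lambda)}{\varphi(\lambda)}.$$
The maps $f\mapsto f'$ and, for $\eta\neq0$, $f\mapsto f(\lambda-\eta)-f(\lambda)$ are bijections from $\lambda^{-1}\mathbb C[[\lambda^{-1}]]$ to $\lambda^{-2}\mathbb C[[\lambda^{-1}]]$. Applying this to $f=\log\varphi$ finishes the proof of Theorem 3. ∎

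## 6. Proof of Theorem 4

Put $\theta=z\partial_z$ and $l_0=z+\theta$. We start from the BGW wave function
$$\psi=\sum_{k\ge0}\frac{((2k-1)!!)^2}{8^k\,k!}\,z^{-k},\qquad W_0=\mathbb C[l_0]\psi.$$
Its coefficients satisfy $2(k+1)\psi_{k+1}=(k+\frac12)^2\psi_k$. This says that $z^2\psi=(l_0-\frac12)^2\psi$. Since $[l_0,z^2]=2z^2$, we get $z^2W_0\subset W_0$. Comparing degrees gives
$$W_0=\mathbb C[z^2]\psi+\mathbb C[z^2]l_0\psi.$$

We claim that $z\notin\mathcal E_{W_0}$. Otherwise, by (5), $f\psi\in W_0$ for some nonzero odd polynomial $f$. So $f\psi=f_0\psi+f_1l_0\psi$ with $f_0,f_1$ even polynomials, and $f_1\ne0$ by parity. Then $\psi'/\psi$ is rational and $O(z^{-2})$, so $\psi$ converges near infinity. But $\psi_{k+1}/\psi_k\to\infty$.

Let $\pi(k)=1+(k+1)^2$. Define a diagonal automorphism $G$ of $H$ by $Gz^k=g_kz^k$, where $g_0=1$ and $g_{k+1}=\pi(k)g_k$ for $k\in\mathbb Z$. Put
$$W=GW_0,\qquad Y=GzG^{-1}=z\,\pi(\theta),\qquad l=Gl_0G^{-1}=Y+\theta.$$
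Then $l$ is a nonresonant lifting operator of $W$ of order two. Also $Y^2\in\mathcal A_W$ and $[l,Y^2]=2Y^2\neq0$. By the claim and (5), $Y\notin\mathcal E_W$.

The operators $l$ and $Y$ generate $\bigoplus_{i\ge0}Y^i\mathbb C[\theta]$. This is the enveloping algebra of the Lie algebra with relation $[l,Y]=Y$. Its skew field of fractions contains $\theta$ and $z$, so it equals $\mathcal Q$. Hence $l\mapsto l$, $Y\mapsto-Y$ defines an automorphism $s$ of $\mathcal Q$.

Let $\mathcal E_0\subset\mathcal E_W$ be the division ring generated by $l$ and $Y^2$. Since $YlY^{-1}=l-1$, the sum $\mathcal E_0+\mathcal E_0Y$ is a ring. It is a domain of finite dimension over $\mathcal E_0$, hence a division ring, hence all of $\mathcal Q$. As $Y\notin\mathcal E_W$, we get $\mathcal E_W=\mathcal E_0$. So $s$ fixes $\mathcal E_W$ pointwise.

Extend the order to $\mathcal Q$ by $\operatorname{ord}(ab^{-1})=\operatorname{ord}a-\operatorname{ord}b$. We have $s(\theta)=\theta+2Y$, so
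$$s(z)=-Y\,\pi(\theta+2Y)^{-1}$$
has order $-2$.

Suppose that $\mathcal E_W$ contains a nonconstant $x\in\mathbb C(z)$. After composing with a Möbius map we may assume $x(0)=0$. Then $s(x)=x(s(z))$ has negative order. But $s(x)=x$ has order zero. This contradiction shows that $K$ does not have CD form. ∎

## 7. The BKP hierarchy

We use the neutral fermions of [GJY]. They satisfy $[\phi_i,\phi_j]_+=(-1)^i\delta_{i+j,0}$ and $\langle0|\phi_i=0$ for $i>0$, and $\phi(z)=\sum\phi_iz^i$. For a BKP tau-function $|V\rangle$ with $\langle0|V\rangle=1$, put
$$K^B(u,v)=\langle0|\phi(u)\phi(v)|V\rangle,\qquad \Phi_i(z)=(-1)^i\langle0|\phi_{-i}\phi(z)|V\rangle\quad(i\ge0).$$
Let $W=\operatorname{span}\{\Phi_i\}$. As in [JWY], KS operators of type B are the operators preserving $W$.

Let $a^\dagger$ be the adjoint of $a$ for the symmetric form $(f,g)=[z^0]f(-z)g(z)$. This is the involution $\iota$ of [GJY].

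**Theorem 7.** We have $H=W\oplus H_-$, and the KP two-point function $K$ of $W$ satisfies
$$K^B(u,v)=-u\,K(-u,v)-2\Phi_0(u)\Phi_0(v).\tag{8}$$
An operator $a=-a^\dagger$ of degree $\le d$ preserves $W$ if and only if
$$(a_u+a_v)K^B=\sum_{i,j\ge0,\ i+j\le d}(-1)^{i+1}\,[z^j](az^{-i})\;\Phi_i(u)\Phi_j(v).\tag{9}$$

When $a-z$ has degree $\le0$, (9) is the BKP identity of [GJY], whose one-point functions are $\Phi_0$ and $-\Phi_1$.

By (8), the earlier theorems carry over. If $\mathcal A_W$ is noncommutative, then $K^B$ is D-finite. Parts 1 and 2 of Theorem 3 hold for $K^B$ with the denominator $x(-u)-x(v)$. Formula (2), with $\Psi=2\Phi_0$, gives $K^B$ in closed form.

*Proof.* Define $(\mathcal Pf)(v)=[u^0]f(-u)K^B(u,v)$. In this proof, integral kernels refer to this pairing. We have $\mathcal PH_-=0$ and $\mathcal Pz^i=\Phi_i$ for $i\ge0$. The anticommutation relations give
$$(\mathcal Pf,g)+(f,\mathcal Pg)=(f,g).\tag{10}$$
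Taking $g=z^i$ for all $i\in\mathbb Z$ yields
$$(1-\mathcal P)f=\sum_{i\ge0}(-1)^i(f,\Phi_i)\,z^{-i}.\tag{11}$$

Put $w=2\Phi_0$. By (10), $(w,H_-)=0$ and $(w,1)=1$. Define $\Pi=\mathcal P+\frac12(w,\cdot\,)\,w$. Then $\Pi$ kills $H_-$, and $1-\Pi$ takes values in $H_-$ by (11). So $\Pi$ is a projection along $H_-$. Since $\Pi1=w=2\mathcal P1$, its image is $\mathcal PH=W$. Comparing integral kernels gives (8).

For $a=-a^\dagger$, the left side of (9) is the integral kernel of
$$[a,\mathcal P]=(1-\mathcal P)a\mathcal P-\mathcal Pa(1-\mathcal P).$$
By (11), the right side of (9) is the integral kernel of $-\mathcal Pa(1-\mathcal P)$. So (9) is equivalent to $(1-\mathcal P)aW=0$, which implies $aW\subset W$.

Conversely, suppose that $aW\subset W$. On $W$ we have $1-\mathcal P=\frac12(w,\cdot\,)\,w$. So (10) gives $(f,g)=(w,f)(w,g)$ for $f,g\in W$. Skew-adjointness gives $(w,aw)=0$. Hence, for $f\in W$,
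$$(w,af)=-(aw,f)=-(w,aw)(w,f)=0.$$
Therefore $(1-\mathcal P)af=0$. ∎
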